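# Fourier dimensions of Dvoretzky random coverings in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Fourier dimension of the uncovered set in Dvoretzky random coverings of $\mathbb T^d$. For balls, cubes and other round shapes, this set is Salem in every dimension. For nested convex shapes of arbitrary eccentricity we obtain an exact formula, and the Salem property can fail. For randomly rotated shapes the set is Salem whenever its dimension is at most $2$. This threshold is sharp, and we find the exact value above it for regularly scaling shapes.

## 1. Introduction

Chen, Fu, Lin and Qiu [CFLQ] proved that random arcs on the circle leave a Salem set uncovered. On the torus $\mathbb T^d$ the holes have a shape as well as a size, and we show that the answer depends on it. We determine the Fourier dimension both in Salem and in non-Salem regimes. The proofs combine a *smoothed multiplicative chaos* with a *martingale of test functions*.

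Two difficulties are absent on the circle. First, sharp edges prevent moment estimates for Kahane's chaos measure from going beyond the exponent $2$ (Remark 1.5). Second, when the set is not Salem, its Hausdorff dimension does not supply the sharp upper bound. One must then exclude faster decay for every measure on the set, including measures chosen after the covering has been seen.

### 1.1. Dvoretzky random coverings of the torus

Let $G_k\subset\mathbb R^d$ be non-empty open sets of diameter at most $1/8$, whose volumes $v_k$ satisfy $v_k\to0$ and $\sum v_k=\infty$. Write $G\ominus F=\{x:x+F\subset G\}$. We assume throughout that there are centred open ellipsoids $\mathcal E_k$ and a constant $b$ such that:

- **(G1)** $\mathcal E_k\subset G_k\subset b\,\mathcal E_k$ for all $k$.
- **(G2)** For each $\varepsilon>0$ there is $\eta\in(0,1)$ such that $|G_k+\eta\mathcal E_k|\le(1+\varepsilon)v_k$ and $|G_k\ominus\eta\mathcal E_k|\ge(1-\varepsilon)v_k$ for all $k$.

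By John's theorem, *every sequence of convex sets* satisfies (G1) and (G2) after translation. So does every sequence of linear images of a fixed bounded open set with null boundary.

Denote the semi-axes of $\mathcal E_k$ by $a_{k,1}\ge\dots\ge a_{k,d}$, and call $w_k:=a_{k,d}$ the *width*. Then $w_k^d\lesssim v_k\lesssim w_k$. After relabelling, we may assume that, for some $C_1\ge1$,
$$w_k\le C_1w_j\qquad(j\le k).\tag{1.1}$$

Let $\omega_k$ be independent uniform points of $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. The *holes* and the *uncovered set* are
$$I_k=\omega_k+O_kG_k,\qquad K=\mathbb T^d\setminus\limsup_k I_k .$$
Thus $K$ is the increasing union of the compact sets $K_N=\mathbb T^d\setminus\bigcup_{k\ge N}I_k$. We consider two models.

- **Aligned:** $O_k=\mathrm{Id}$, and $\mathcal E_k\subset C_1\mathcal E_j$ for $j\le k$. This includes every decreasing sequence of convex sets.
- **Isotropic:** the $O_k$ are Haar distributed in $O(d)$, independent of one another and of the $\omega_k$. No nesting is assumed.

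The model goes back to Dvoretzky [Dvo], and Shepp [She] found the covering criterion on the circle. Hausdorff dimensions of uncovered sets were studied by El Hélou [ElH], Kahane [Kah85] and Zähle [Zäh], and for Poisson cylinders in [BEMT].

Earlier results on Fourier decay concern particular measures. Shmerkin and Suomala [SS] obtained polynomial decay for Poissonian cut-outs, and the Salem property for certain subdivision models of dimension at most $2$. Lin, Qiu and Tan [LQT] proved the Salem property for canonical Mandelbrot coverings of the line. For cascades see [CHQW, CLS], and for Gaussian chaos in all dimensions see [OV]. To our knowledge, the Fourier dimension of $K$ had not been determined for $d\ge2$.

### 1.2. Main results

A finite measure $\nu$ on $\mathbb T^d$ *has decay $\sigma$* if $|\widehat\nu(\xi)|^2=O(|\xi|^{-\sigma})$ on $\mathbb Z^d\setminus\{0\}$. The Fourier dimension $\dim_{\mathcal F}A$ is the supremum of the $\sigma\in[0,d]$ for which some probability measure with $\nu(A)=1$ has decay $\sigma$. We use $\sup\emptyset=0$. Always $\dim_{\mathcal F}A\le\dim_{\mathcal H}A$, and $A$ is *Salem* when equality holds. Put
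$$s_k=v_1+\dots+v_k,\qquad \Lambda(r)=\sum_{w_k\ge r}v_k,\qquad \alpha=d-\limsup_{r\to0}\frac{\Lambda(r)}{\log(1/r)} .$$

**Theorem 1.1 (round shapes).** *Suppose that $a_{k,1}\asymp w_k$ and that $(v_k)$ is non-increasing. Let $D=\limsup_k s_k/\log k$. Whatever the orientations of the sets $G_k$, almost surely $K$ is Salem, with*
$$\dim_{\mathcal F}K=\dim_{\mathcal H}K=d\max\{1-D,0\}.$$

For arcs in $d=1$ this is the dimension formula of [CFLQ].

**Theorem 1.2 (aligned shapes).** *In the aligned model, almost surely*
$$\dim_{\mathcal F}K=\sigma_*:=\sup\Big\{\sigma\ge0:\ \sum_{k:\ v_ke^{s_k}>w_k^{\sigma}}v_k<\infty\Big\}.$$
*Moreover, almost surely, every finite measure with decay $\sigma>\sigma_*$ gives zero mass to $K$.*

No regularity in $k$ is required here. For the isotropic model we need Falconer's singular value function [Fal],
$$\Phi_k(t)=a_{k,1}\cdots a_{k,m}\,a_{k,m+1}^{\,t-m}\qquad(m\le t\le m+1\le d).$$
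When $\alpha>0$, put $\psi_k=v_k/\Phi_k(d-\alpha)$. Let $\underline\gamma$ and $\overline\gamma$ be the lower and upper limits of $\log\psi_k/\log w_k$.

**Theorem 1.3 (isotropic shapes).** *In the isotropic model with $\alpha>0$, the following hold almost surely.*

1. *$\dim_{\mathcal H}K=\alpha$ and $\dim_{\mathcal F}K\ge\min\{\alpha,2\underline\gamma\}\ge\min\{\alpha,2\}$.*
2. *If $\Lambda(r)/\log(1/r)$ has a positive limit as $r\to0$, then $\dim_{\mathcal F}K\le\min\{\alpha,2\overline\gamma\}$.*

If $\alpha\le0$, then $\dim_{\mathcal H}K=0$ by (2.4) below. Hence *every isotropic covering of $\mathbb T^2$ by convex sets leaves a Salem set*.

To state explicit values, let $0\le\lambda_1\le\dots\le\lambda_d$ have sum $1$. Let $f$ be the continuous function on $[0,d]$ with $f(0)=0$ and slope $\lambda_i$ on $(i-1,i)$.

**Corollary 1.4.** *Suppose that $v_k\sim D/k$ and $a_{k,i}\asymp k^{-\lambda_i}$. The following hold almost surely.*

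1. *In the aligned model with $0<D<1$,*
$$\dim_{\mathcal F}K=\frac{1-D}{\lambda_d},\qquad\dim_{\mathcal H}K=f^{-1}(1-D).$$
*Thus $K$ is Salem if and only if $\lambda_1=\dots=\lambda_d$.*
2. *In the isotropic model with $0<D<d\lambda_d$,*
$$\dim_{\mathcal H}K=d-\frac D{\lambda_d},\qquad\dim_{\mathcal F}K=\min\Big\{d-\frac D{\lambda_d},\ \frac{2\big(1-f(D/\lambda_d)\big)}{\lambda_d}\Big\}.$$

For example, take randomly rotated thin neighbourhoods of a fixed $q$-dimensional disc. Then
$$\dim_{\mathcal F}K=\min\{\dim_{\mathcal H}K,\ 2(d-q)\}.$$
For $d\ge2$, tubes therefore leave a Salem set. Slabs in $\mathbb T^3$ with $0<D<1$ leave a set of Hausdorff dimension $3-D$ and Fourier dimension $2$.

### 1.3. Proof sketch and new ingredients

**A. Lower bounds.** We replace each hole by a smooth majorant of almost the same volume and form Kahane's martingale. In Theorem 1.2 we also omit a family of holes with summable volumes. The limit measure still lives on $K$.

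At frequency $\xi$, holes much wider than $1/|\xi|$ are negligible by smoothness. The others are handled by the Burkholder–Rosenthal inequality. Its variance term produces $\alpha$ in Theorem 1.3, and its jump term produces $2\underline\gamma$.

Deducing decay from high moments follows [CHQW, CFLQ]. A splitting into a smooth coarse part and a fine fluctuation is used for Gaussian chaos in [OV], where the fine part is spatially independent. Our holes may have macroscopic length, and we use no spatial independence.

**B. Upper bounds.** Fourier dimension is not countably stable [EPS], so it does not suffice to treat the sets $K_N$ separately. Hambrook and Yu [HY] bound the Fourier dimension of Diophantine sets by testing measures against neighbourhoods of the resonant sets. Here such a test has to be localized to the region that is still uncovered.

Let $\varphi_k$ be a smooth minorant of the $k$-th hole, and let $\chi_k$ be a smooth majorant of $K_N$ built from earlier holes. We study
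$$Z=\sum_k\chi_k\Big(\varphi_k-\int\varphi_k\Big),$$
summed over holes of comparable width $w$. Because the holes are thin, the frequencies of $Z$ below $w^{-1+\varepsilon}$ contribute a uniformly small function. The remaining frequencies are controlled by the Wiener norm of $Z$, which the factors $\chi_k$ reduce.

Neither estimate involves the measure being tested. Consequently *every* measure with fast decay must put the expected amount of mass into the holes, and so cannot live on $K$.

### 1.4. Further discussions and remarks

**Remark 1.5.** For axis-parallel cubes, $|\widehat{\mathbf 1_{G_1}}(ne_1)|\gtrsim1/n$ for infinitely many $n$. By Jensen's inequality, every term of the unsmoothed martingale satisfies the same lower bound in $L^1(\mathbb P)$. Moment bounds for that martingale therefore cannot give Theorem 1.1 above dimension $2$.

Smoothing enlarges volumes by a factor $1+\varepsilon$. For this reason our method does not address the critical Rajchman problems posed in [CFLQ]. We also leave the following questions open.

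**Problem 1.** Find $\dim_{\mathcal F}K$ for eccentric convex sets with arbitrary prescribed orientations. Proposition 3.1 shows that $\sigma_*$ is always a lower bound.

**Problem 2.** Find $\dim_{\mathcal F}K$ in the isotropic model when $\alpha=d\ge3$.

*Notation.* We write $\mathbb B$ for the open unit ball, and $|x-y|$ also for the distance on $\mathbb T^d$. The norm of $L^p(\mathbb P)$ is $\|\cdot\|_p$, and that of $L^q(\mathbb T^d)$ is $\|\cdot\|_{L^q}$. The Wiener norm is $\|h\|_{\mathbb A}=\sum_\xi|\widehat h(\xi)|$. We let $\mathbb E_k$ denote conditional expectation given $(\omega_j,O_j)_{j\le k}$. Implicit constants may depend on the model and on fixed parameters such as $\varepsilon,p,m,N$. They never depend on frequencies, scales or finite index sets.

## 2. Smooth holes and their multiplicative chaos measures

### 2.1. Smooth holes

Fix $\varepsilon\in(0,1/4)$ and take $\eta$ from (G2). Write $\mathcal E_k=A_k\mathbb B$ with $A_k$ positive definite. Fix an even probability density $\kappa\in C_c^\infty(\mathbb B)$, and let $\kappa_{k,t}$ be the density of its image under $tA_k$. Define
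$$g_k^+=\mathbf 1_{G_k+\frac\eta2\mathcal E_k}*\kappa_{k,\eta/2},\qquad g_k^-=\mathbf 1_{G_k\ominus\eta\mathcal E_k}*\kappa_{k,\eta}.$$
The derivatives of $g_k^\pm\circ A_k$ of each fixed order are bounded uniformly in $k$.

Let $\varphi_k^\pm$ be the periodization of $g_k^\pm(O_k^{-1}(\,\cdot-\omega_k))$, and put $u_k^\pm=\int g_k^\pm$. Then
$$0\le\varphi_k^-\le\mathbf 1_{I_k}\le\varphi_k^+\le1,\qquad(1-\varepsilon)v_k\le u_k^-\le u_k^+\le(1+\varepsilon)v_k .$$
Both functions are supported in $I_k^*:=\omega_k+O_k(G_k+\mathcal E_k)$. This set has diameter at most $1/4$ and volume $O(v_k)$. In particular $u_k^\pm\le1/4$. For each fixed $x$ and either sign, the variables $\varphi_k^\pm(x)$ are independent, with means $u_k^\pm$.

For a positive definite matrix $A$ with $\|A\|\le1$ and a smooth function $h$, put
$$[h]_{A,m}(x)=\sum_{|\mathbf n|\le m}\big|\partial_y^{\mathbf n}h(x+Ay)|_{y=0}\big|.$$
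Integration by parts gives
$$|\widehat h(\xi)|\lesssim(1+|A\xi|)^{-m}\,\|[h]_{A,m}\|_{L^1}.\tag{2.1}$$
Comparison with an integral gives $\sum_\xi(1+|A\xi|)^{-d-1}\lesssim1/\det A$. Using (2.1) for $q=1$, and Cauchy–Schwarz and Parseval for $q=2$, we obtain
$$\|h\|_{\mathbb A}\lesssim(\det A)^{-1/q}\,\|[h]_{A,d+1}\|_{L^q}\qquad(q=1,2).\tag{2.2}$$

Say that $A$ *fits* an index set $U$ if $A\mathbb B\subset C_1O_j\mathcal E_j$ for all $j\in U$ and all possible values of $O_j$. In that case $[\varphi_j^\pm]_{A,m}\lesssim\mathbf 1_{I_j^*}$ for $j\in U$.

**Lemma 2.1.** *Let $A$ fit a finite set $U$, and put $s=\sum_{j\in U}v_j$.*

1. *Let $\chi=\prod_{j\in U}(1-\varphi_j^\pm)$, with either sign. For integers $m,p\ge1$ and all $x$,*
$$\mathbb E\,[\chi]_{A,m}(x)^p\lesssim(1+s)^{mp}e^{-(1-\varepsilon)s}.\tag{2.3}$$
2. *The set $\mathbb T^d\setminus\bigcup_{j\in U}I_j$ can be covered by translates of $A\mathbb B$ whose expected number is $O\big(e^{-(1-\varepsilon)s}/\det A\big)$.*

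*Proof.* (1) For $V\subset U$, let $\pi_V=\prod_{j\in V}\mathbf 1_{I_j^*}\prod_{j\in U\setminus V}(1-\varphi_j^\pm)$. Leibniz's rule gives $[\chi]_{A,m}\lesssim\sum_{|V|\le m}\pi_V$. Since $\pi_V\pi_{V'}\le\pi_{V\cup V'}$, it follows that
$$[\chi]_{A,m}^p\lesssim\sum_{|V|\le mp}\pi_V .$$
By independence, $\mathbb E\pi_V(x)\le e^{-(1-\varepsilon)s}\prod_{j\in V}(Cv_j)$. Summing over $V$ proves (2.3).

(2) Cover the torus by $O(1/\det A)$ sets $x+(\eta/C_1)A\mathbb B$. Such a set lies in $I_j$ as soon as $x\in\omega_j+O_j(G_j\ominus\eta\mathcal E_j)$. These events are independent and have probabilities at least $(1-\varepsilon)v_j$. $\square$

Apply part (2) with $A=r\,\mathrm{Id}$ and $U=\{j\ge N:w_j\ge r\}$. Let $r\to0$ along a sequence realizing the upper limit in the definition of $\alpha$. Since $\varepsilon$ is arbitrary, almost surely
$$\dim_{\mathcal H}K\le\max\{\alpha,0\},\qquad\text{and }K=\emptyset\text{ if }\alpha<0.\tag{2.4}$$

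*Until the end of §4 we assume $\alpha\ge0$.* By (1.1) there is then a constant $C_0$, independent of $\varepsilon$, such that
$$s_k\le C_0\log(1/w_k),\qquad\Lambda(r)\le C_0\log(1/r)\quad(r\le1).\tag{2.5}$$
Summing over dyadic ranges of the width gives
$$\sum_{w_k<r}v_kw_k^\tau\lesssim r^\tau\log(1/r)\qquad(\tau>0,\ r\le1/2).\tag{2.6}$$
In particular $\sum v_k^2<\infty$.

### 2.2. The chaos measures

In this subsection and in §3, $\varphi_k=\varphi_k^+$ and $u_k=u_k^+$. For a finite index set $S$, put
$$M_S=\prod_{j\in S}\frac{1-\varphi_j}{1-u_j}.$$

**Proposition 2.2.** *Let $S_0\subset\mathbb N_+$ satisfy $\sum_{k\notin S_0}v_k<\infty$, and let $0<\sigma\le d$. In both statements below, the bounds are assumed uniform over finite $S\subset S_0$.*

1. *If $\|\widehat{M_S}(\xi)\|_p\le C_p(1+|\xi|)^{-\sigma/2}$ for all large $p$, then $\dim_{\mathcal F}K\ge\sigma$ almost surely.*
2. *If $\mathbb E\iint|x-y|^{-\sigma}M_S(x)M_S(y)\,dx\,dy\le C$, then $\dim_{\mathcal H}K\ge\sigma$ almost surely.*

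*Proof.* As $k\to\infty$, the positive martingale $M_{S_0\cap[N,k]}\,dx$ converges weakly, almost surely, to a measure $\mu^N$ [Kah87]. Under either hypothesis its total mass is bounded in $L^2$, so $\mathbb E\mu^N(\mathbb T^d)=1$.

We have $\mu^N(I_j)=0$ for $j\in S_0$, $j\ge N$. For $j\notin S_0$, independence gives $\mathbb E\mu^N(I_j)=v_j$. By Borel–Cantelli, $\mu^N$ is almost surely carried by $K$.

We next use the zero-one argument of [CFLQ]. The measure $\mu^N$ is a continuous function times $\mu^{N+1}$, so the events $\{\mu^N\ne0\}$ increase with $N$. Their union is a tail event of positive probability. Hence almost surely some $\mu^N$ is non-zero.

In case (1), let $\sigma'<\sigma$ and $p(\sigma-\sigma')>2d$. Fatou's lemma gives
$$\mathbb E\sum_\xi|\xi|^{p\sigma'/2}|\widehat{\mu^N}(\xi)|^p<\infty,$$
so $\mu^N$ has decay $\sigma'$. In case (2), $\mu^N$ has finite $\sigma$-energy by lower semicontinuity, and Frostman's energy criterion applies. $\square$

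**Lemma 2.3.** *For every integer $p\ge2$ and all $x_1,\dots,x_p$,*
$$\mathbb E\prod_{i=1}^pM_S(x_i)\lesssim\prod_{i=2}^p\exp\sum_{j\in S}\min\Big\{u_j,\ \sum_{l<i}\mathbb E\,\varphi_j(x_i)\varphi_j(x_l)\Big\}.$$

*Proof.* For $b_i\in[0,1]$,
$$\prod_i(1-b_i)=1-\sum_ib_i+\sum_{i\ge2}b_i\Big(1-\prod_{l<i}(1-b_l)\Big).$$
The $i$-th term of the last sum is at most $\min\{b_i,\sum_{l<i}b_ib_l\}$. Take $b_i=\varphi_j(x_i)$, take expectations, and use $1+y\le e^y$. Multiply over $j\in S$. The terms $-pu_j$ cancel against the normalization, because $(1-u_j)^{-p}\le e^{pu_j+pu_j^2}$ and $\sum u_j^2<\infty$. $\square$

Let $z$ be a shortest lift of $x-y$ to $\mathbb R^d$. If $x,y\in I_j^*$, then $z\in2(b+1)O_j\mathcal E_j$. Integrating first in $\omega_j$, we get
$$\mathbb E\,\varphi_j(x)\varphi_j(y)\le u_j\,\mathbb P\big(z\in2(b+1)O_j\mathcal E_j\big).\tag{2.7}$$

## 3. Proof of the lower bounds

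We use the Burkholder–Rosenthal inequality [Bur]. For martingale differences $\Delta_k$ and $p\ge2$, it states that
$$\Big\|\sum_k\Delta_k\Big\|_p\le C_p\Big\|\sum_k\mathbb E_{k-1}|\Delta_k|^2\Big\|_{p/2}^{1/2}+C_p\Big(\sum_k\mathbb E|\Delta_k|^p\Big)^{1/p}.\tag{3.1}$$

### 3.1. Removing the wide holes

Fix a finite set $S$. Write $M_k=M_{S\cap[1,k]}$ and $Y_k=\int M_k$. For $k\in S$, let
$$\Delta_k(\xi)=\widehat{M_k}(\xi)-\widehat{M_{k-1}}(\xi),\qquad T_k=\int M_{k-1}\varphi_k .$$
Up to the factor $-(1-u_k)^{-1}$, the variable $\Delta_k(\xi)$ is the conditional centring of $\widehat{M_{k-1}\varphi_k}(\xi)$. Therefore
$$\mathbb E_{k-1}|\Delta_k(\xi)|^p\lesssim\mathbb E_{k-1}T_k^p.\tag{3.2}$$

Let $R=|\xi|\ge4$ and $r=R^{-1+\varepsilon}$. Let $n$ be the last index with $w_n\ge r$, or $n=0$ if there is none. By (1.1), the matrix $r\,\mathrm{Id}$ fits $[1,n]$. Also $\prod_{j\le n}(1-u_j)^{-1}\le e^{3s_n}\le R^{3C_0}$. Hence (2.1), (2.3) and Minkowski's inequality give
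$$\|\widehat{M_n}(\xi)\|_p\lesssim R^{-\varepsilon m+3C_0}(\log R)^m\lesssim R^{-d}$$
for a large enough $m$. Applying (3.1) to the later differences, we obtain
$$\|\widehat{M_S}(\xi)\|_p\lesssim R^{-d}+\|V\|_{p/2}^{1/2}+\Big(\sum_{k\in S,\ w_k<r}\mathbb ET_k^p\Big)^{1/p},\tag{3.3}$$
where
$$V=\sum_{k\in S,\ w_k<r}\mathbb E_{k-1}|\Delta_k(\xi)|^2 .$$

### 3.2. A bound valid for all orientations

**Proposition 3.1.** *Almost surely $\dim_{\mathcal F}K\ge\sigma_*$. No alignment is needed.*

*Proof.* Let $0<\sigma_1<\sigma_*$ and $S_0=\{k:v_ke^{s_k}\le w_k^{\sigma_1}\}$. The complement of $S_0$ has summable volumes. Take $\varepsilon$ so small that $\tau:=\sigma_1-C_0\varepsilon>0$, and let $S\subset S_0$ be finite.

Since $\sum u_j^2<\infty$, we have $M_{k-1}\lesssim e^{(1+\varepsilon)s_k}$ everywhere. By (2.5), $T_k\lesssim w_k^\tau$ for $k\in S$. Also $\mathbb E_{k-1}T_k=u_kY_{k-1}$. Hence
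$$\mathbb E_{k-1}T_k^p\lesssim v_kw_k^{\tau(p-1)}Y_{k-1}\qquad(p\ge2).\tag{3.4}$$

Use (3.1) at $\xi=0$, together with (3.2), (3.4) and (2.6). This gives
$$\sup_k\|Y_k\|_p\lesssim1+\sup_k\|Y_k\|_{p/2}^{1/2}.$$
Since $\|Y_k\|_1=1$, induction on $p=2,4,8,\dots$ bounds all moments of $Y_k$, uniformly in $S$.

Now (3.3) yields
$$\|\widehat{M_S}(\xi)\|_p\lesssim R^{-d}+(r^\tau\log R)^{1/2}+(r^{\tau(p-1)}\log R)^{1/p}\lesssim R^{-(1-\varepsilon)\tau/2}\log R .$$
For $|\xi|<4$ we use $|\widehat{M_S}(\xi)|\le\int M_S$. Proposition 2.2 gives $\dim_{\mathcal F}K\ge(1-\varepsilon)\tau$. Let $\varepsilon\to0$ and $\sigma_1\uparrow\sigma_*$ along sequences. $\square$

### 3.3. The isotropic model

**Proposition 3.2.** *In the isotropic model with $\alpha>0$, almost surely $\dim_{\mathcal H}K\ge\alpha$ and $\dim_{\mathcal F}K\ge\min\{\alpha,2\underline\gamma\}$.*

*Proof.* We take $S_0=\mathbb N_+$. Let $0<\beta<\alpha$, and take $\varepsilon$ so small that
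$$(1+\varepsilon)\Lambda(\rho)\le(d-\beta)\log(1/\rho)+O(1)\qquad(\rho\le1).$$

*Step 1: moments of masses.* The event in (2.7) forces $|\langle z,\theta\rangle|\le2(b+1)w_j$, where $\theta$ is the uniformly distributed direction of the shortest axis. Hence $\mathbb E\varphi_j(x)\varphi_j(y)\lesssim u_jw_j/|x-y|$. Moreover,
$$\sum_ju_j\min\{1,Cw_j/\rho\}\le(1+\varepsilon)\int_0^1\Lambda(t\rho/C)\,dt\le(d-\beta)\log(1/\rho)+O(1).$$
Using this with $\rho=\min_{l<i}|x_i-x_l|$ in Lemma 2.3, we get
$$\mathbb E\prod_{i=1}^pM_S(x_i)\lesssim\prod_{i=2}^p\sum_{l<i}|x_i-x_l|^{\beta-d}.$$

The case $p=2$ and Proposition 2.2(2) give $\dim_{\mathcal H}K\ge\beta$, which proves the first assertion. For general $p$, integrate in the order $x_p,\dots,x_1$. For every Borel set $F$ this gives
$$\mathbb E\Big(\int_FM_S\Big)^p\lesssim|F|\,\Psi(F)^{p-1},\qquad\Psi(F):=\sup_y\int_F|x-y|^{\beta-d}dx.\tag{3.5}$$
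In particular $\|Y_k\|_p\lesssim1$.

Now fix $0<\sigma<\min\{\alpha,2\underline\gamma\}$. By (B.1) and (B.2) in the Appendix,
$$\Psi(I_k^*)\lesssim\log(1/w_k)\,w_k^{\beta-\alpha}\psi_k .$$
Choose $\beta\in(\sigma,\alpha)$ so close to $\alpha$ that $\Psi(I_k^*)\lesssim w_k^{\gamma}$ for some $\gamma>\sigma/2$. Then take $\varepsilon$ small and the integer $p$ large, so that
$$(1-\varepsilon)(1-1/p)\gamma>\sigma/2,\qquad\beta':=(1-1/p)\beta>\sigma+2d\varepsilon .$$

*Step 2: the jump term.* Since $I_k^*$ is independent of $M_{k-1}$, (3.5) gives $\mathbb ET_k^p\lesssim v_kw_k^{\gamma(p-1)}$. By (2.6), the last term in (3.3) is $O(R^{-\sigma/2})$.

*Step 3: two Fourier estimates.* Parseval's identity in $\omega_k$ gives
$$\mathbb E_{k-1}|\Delta_k(\xi)|^2\lesssim\sum_{\zeta\ne0}c_k(\zeta)\,|\widehat{M_{k-1}}(\xi-\zeta)|^2,\qquad c_k(\zeta):=\mathbb E|\widehat{g_k^+}(O_k^{-1}\zeta)|^2.$$
In the principal coordinates of $\mathcal E_k$, we have $|\widehat{g_k^+}(y)|^2\lesssim v_k^2\prod_i(1+a_{k,i}|y_i|)^{-2}$.

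Cover the unit sphere by the regions $|\theta_l|\ge d^{-1/2}$. On each of them, integrate in the other $d-1$ coordinates. This shows that
$$c_k(\zeta)\lesssim v_k^2\prod_{i=1}^d\min\Big\{1,\frac1{a_{k,i}|\zeta|}\Big\}\lesssim v_k|\zeta|^{1-d}\min\{w_k,|\zeta|^{-1}\}.\tag{3.6}$$

Next let $\rho\ge1$, and partition the torus into cubes $Q$ of side $\asymp1/\rho$. Convolve $M_k$ with the normalized indicator of a ball of radius $c/\rho$. For small $c$, the Fourier transform of this kernel is at least $1/2$ on $|\zeta|\le\rho$. Parseval's identity and $\|h\|_{L^2}^2\le\|h\|_{L^1}\|h\|_{L^\infty}$ give
$$\sum_{|\zeta|\le\rho}|\widehat{M_k}(\zeta)|^2\lesssim\rho^d\,Y_k\max_Q\int_QM_k .$$
By (3.5), $\sum_Q\mathbb E(\int_QM_k)^p\lesssim\rho^{-\beta(p-1)}$. Hölder's inequality therefore yields
$$\Big\|\sum_{|\zeta|\le\rho}|\widehat{M_k}(\zeta)|^2\Big\|_{p/2}\lesssim\rho^{d-\beta'}.\tag{3.7}$$

*Step 4: the variance term.* We split the bound for $V$ according to the size of $\zeta$.

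First consider a shell $\rho\le|\zeta|<2\rho$, where $\rho=2^iR^{1-2\varepsilon}$ and $i\ge0$. By (3.6), (2.5) and (2.6),
$$\sum_k\ \sup_{\rho\le|\zeta|<2\rho}c_k(\zeta)\lesssim\rho^{-d}\log\rho .$$
By (3.7), the total contribution of these shells to $\|V\|_{p/2}$ is at most a constant times
$$\sum_\rho\rho^{-d}(\log\rho)(R+2\rho)^{d-\beta'}\lesssim R^{2d\varepsilon-\beta'}\log R\lesssim R^{-\sigma}.$$

For the remaining frequencies, (3.6) and (2.6) give
$$\sum_{w_k<r}\ \sum_{0<|\zeta|<R^{1-2\varepsilon}}c_k(\zeta)\lesssim R^{1-2\varepsilon}\,r\log R=R^{-\varepsilon}\log R .$$
Put
$$X=\sup_\zeta\,(1+|\zeta|)^\sigma\|\widehat{M_S}(\zeta)\|_p^2 .$$
This is finite, because $S$ is finite and the derivatives of $M_S$ have deterministic bounds. By Jensen's inequality, $\|\widehat{M_{k-1}}(\zeta)\|_p\le\|\widehat{M_S}(\zeta)\|_p$. For large $R$, the remaining frequencies satisfy $|\xi-\zeta|\ge R/2$. They thus contribute $O(XR^{-\sigma-\varepsilon}\log R)$.

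Inserting these estimates into (3.3), we find that for large $R$,
$$(1+R)^\sigma\|\widehat{M_S}(\xi)\|_p^2\le C+CXR^{-\varepsilon}\log R,$$
with $C$ independent of $S$. Choose $R_0$ so that the coefficient of $X$ is at most $1/2$ for $R\ge R_0$. For $|\xi|<R_0$, use $\|\int M_S\|_p\lesssim1$. We conclude that $X\le C'+X/2$. So $X$ is bounded uniformly in $S$, and Proposition 2.2(1) applies. $\square$

## 4. Proof of the upper bounds

In this section $\varphi_k=\varphi_k^-$ and $u_k=u_k^-$. We say that $k$ has *level* $n$ if $2^{-n-1}<w_k\le2^{-n}$.

### 4.1. A martingale of test functions

Fix $\vartheta\in C_c^\infty(2\mathbb B)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $\mathbb B$. Let $P_n$ be the Fourier multiplier with symbol $\vartheta(\xi/L)$, where $L=2^{(1-\varepsilon)n}$.

**Lemma 4.1.** *Let $B$ be a set of indices of level $n$. For $k\in B$, let $\chi_k$ be a smooth $[0,1]$-valued function determined by $(\omega_j,O_j)_{j<k}$. Then*
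$$Z_B:=\sum_{k\in B}\chi_k(\varphi_k-u_k)\quad\text{satisfies}\quad\mathbb E\|P_nZ_B\|_{L^\infty}\lesssim2^{-\varepsilon n/4}.$$

*Proof.* The modulus of the kernel of $P_n$ is bounded by $H(x)=CL^d(1+L|x|)^{-d-1}$. Fix $x$. Then
$$|P_n(\chi_k\varphi_k)(x)|\le H*\varphi_k(x).$$
The hole $I_k$ has bounded diameter and lies in a slab of width $O(w_k)$. Hence $H*\varphi_k(x)\lesssim Lw_k\le2^{-\varepsilon n}$. Also $\mathbb E\,H*\varphi_k(x)\lesssim v_k$.

The terms of $P_nZ_B(x)$ are the conditional centrings of the variables $P_n(\chi_k\varphi_k)(x)$. Their conditional $p$-th moments are therefore $O(v_k2^{-\varepsilon n(p-1)})$. Since $\sum_{k\in B}v_k\lesssim n$, inequality (3.1) gives
$$\|P_nZ_B(x)\|_p\lesssim n2^{-\varepsilon n/2}.$$
Finally, $P_nZ_B$ is a trigonometric polynomial of degree at most $2L$. So $\|P_nZ_B\|_{L^\infty}\lesssim L^{d/p}\|P_nZ_B\|_{L^p}$ by Nikolskii's inequality. Take $p=8d/\varepsilon$. $\square$

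If a probability measure $\nu$ has decay $\sigma$, then
$$\Big|\int Z_B\,d\nu\Big|\le\|P_nZ_B\|_{L^\infty}+C_\nu\,2^{-(1-\varepsilon)n\sigma/2}\|Z_B\|_{\mathbb A}.\tag{4.1}$$
The two norms on the right do not depend on $\nu$.

### 4.2. The aligned model

**Proposition 4.2.** *In the aligned model, let $\sigma>\sigma_*$. Almost surely, every probability measure $\nu$ with decay $\sigma$ satisfies $\nu(K)=0$.*

*Proof.* Choose $\sigma_1\in(\sigma_*,\sigma)$, and then $\varepsilon$ with $\sigma_1+C_0\varepsilon<(1-\varepsilon)\sigma$. Fix $N$, and put
$$J=\{k\ge N:v_ke^{s_k}>w_k^{\sigma_1}\},\qquad\chi_k=\prod_{N\le j<k}(1-\varphi_j).$$
Then $\sum_{k\in J}u_k=\infty$, and $\chi_k=1$ on $K_N$.

Partition $J$ into blocks on which the level, $\lfloor\log_2v_k\rfloor$ and $\lfloor s_k\rfloor$ are all constant. By (2.5) and $v_k\gtrsim w_k^d$, there are $O(n^2)$ blocks of level $n$. Each block has total volume at most $2$.

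Let $B$ be a block of level $n$, and let $k_0=\max B$. By alignment, $A=A_{k_0}$ fits $[1,k_0]$. For $k\in B$, we have
$$[\varphi_k-u_k]_{A,d+1}\lesssim\mathbf 1_{I_k^*}+v_k .$$
Leibniz's rule, independence and (2.3) give
$$\mathbb E\,[\chi_k(\varphi_k-u_k)]_{A,d+1}(x)^2\lesssim v_k\,n^{2(d+1)}e^{-(1-\varepsilon)s_{k_0}} .$$
Every derivative of $Z_B$ is a sum of martingale differences, which are orthogonal. Since $\det A\asymp v_{k_0}$, inequality (2.2) with $q=2$ yields
$$\mathbb E\|Z_B\|_{\mathbb A}\lesssim n^{d+1}\big(v_{k_0}^{-1}e^{-(1-\varepsilon)s_{k_0}}\big)^{1/2}\lesssim n^{d+1}2^{n(\sigma_1+C_0\varepsilon)/2}.$$
The last step uses $k_0\in J$ and (2.5).

Combine this with Lemma 4.1 and (4.1). Almost surely, $\sum_B|\int Z_B\,d\nu|<\infty$ for all $\nu$ with decay $\sigma$ simultaneously.

Now $\chi_k\varphi_k=\chi_k-\chi_{k+1}\ge0$, so $\sum_{k\in J}\chi_k\varphi_k\le1$. Therefore
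$$\nu(K_N)\sum_{k\in J}u_k\le\sum_{k\in J}u_k\int\chi_k\,d\nu\le1+\sum_B\Big|\int Z_B\,d\nu\Big|<\infty .$$
This forces $\nu(K_N)=0$. Take the union over $N$. $\square$

### 4.3. The isotropic model

**Proposition 4.3.** *In the isotropic model, suppose that $\alpha>0$ and $\Lambda(r)/\log(1/r)\to t:=d-\alpha>0$. Then almost surely $\dim_{\mathcal F}K\le2\overline\gamma$.*

*Proof.* Relabel so that $(w_k)$ is non-increasing. Let $\sigma>2\gamma>2\overline\gamma$, so that $\psi_k\gtrsim w_k^\gamma$. Choose $\varepsilon<t$ with
$$\gamma+(d+2)\varepsilon<(1-\varepsilon)\sigma/2 .$$

*Step 1: localization at an intermediate scale.* By (B.1), there is $\rho_k\in[w_k,1]$ such that
$$\prod_i\min\{a_{k,i},\rho_k\}\asymp\rho_k^{\,t}\psi_k .$$
Fix $N$. For $k\ge N$, put
$$U_k=\{j\ge N:w_j\ge2\rho_k\},\qquad\chi_k=\prod_{j\in U_k}(1-\varphi_j).$$
All indices in $U_k$ are smaller than $k$, and $\chi_k=1$ on $K_N$. The hypothesis on $\Lambda$ gives $\sum_{j\in U_k}v_j\ge(t-\varepsilon)\log(1/\rho_k)-O(1)$. Consequently
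$$\exp\Big(-(1-\varepsilon)\sum_{j\in U_k}v_j\Big)\lesssim\rho_k^{\,t}\,w_k^{-(d+1)\varepsilon}.$$

Condition on $O_k$. Let $A$ be the positive definite matrix with the principal axes of $O_k\mathcal E_k$ and eigenvalues $\min\{a_{k,i},\rho_k\}$. Then $A$ fits $U_k$, and $A\mathbb B\subset O_k\mathcal E_k$. By (2.2) with $q=1$, independence and (2.3),
$$\mathbb E\|\chi_k(\varphi_k-u_k)\|_{\mathbb A}\lesssim\frac{v_k\log^{d+1}(1/w_k)\,\rho_k^{\,t}\,w_k^{-(d+1)\varepsilon}}{\rho_k^{\,t}\psi_k}\lesssim v_kw_k^{-\gamma-(d+2)\varepsilon}.$$

Let $B_n$ consist of all $k\ge N$ of level $n$. Then $\mathbb E\|Z_{B_n}\|_{\mathbb A}\lesssim n2^{n(\gamma+(d+2)\varepsilon)}$. By Lemma 4.1 and (4.1), almost surely, for every $N$ and every $\nu$ with decay $\sigma$,
$$\sum_n\Big|\int Z_{B_n}d\nu\Big|<\infty.\tag{4.2}$$

*Step 2: covering multiplicities.* Let $W_n=\{k:4^{-n}<w_k\le2^{-n}\}$. Then $\sum_{k\in W_n}v_k\sim nt\log2$. We claim that, for a deterministic constant $C_2$, almost surely
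$$\sup_x\sum_{k\in W_n}\mathbf 1_{I_k}(x)\le C_2n\qquad\text{for all large }n.\tag{4.3}$$

Take a $4^{-n}$-net with $O(4^{dn})$ points. If $x\in I_k$ and $k\in W_n$, then the net point nearest to $x$ lies in $I_k^*$. At a fixed point $y$, independence gives
$$\mathbb E\exp\sum_{k\in W_n}\mathbf 1_{I_k^*}(y)\le e^{Cn}.$$
Markov's inequality, a union bound and Borel–Cantelli prove (4.3).

*Step 3: conclusion.* Let $\nu$ be a probability measure with decay $\sigma$. For large $n$, the functions $\varphi_k$ with $k\in W_n$ vanish on $K_N$. Also, $W_n$ is the union of the levels $n,\dots,2n-1$. By (4.2) and (4.3),
$$\nu(K_N)\sum_{k\in W_n}u_k\le\sum_{k\in W_n}\int\chi_k\varphi_k\,d\nu+o(1)\le C_2n\big(1-\nu(K_N)\big)+o(1).$$
Dividing by $n$ and letting $n\to\infty$ gives
$$(1-\varepsilon)\,t\log2\cdot\nu(K_N)\le C_2\big(1-\nu(K_N)\big).$$
The constant $C_2$ does not depend on $N$. Hence $\nu(K)=\lim_N\nu(K_N)<1$, and so $\dim_{\mathcal F}K\le\sigma$. Let $\sigma\downarrow2\overline\gamma$ along a sequence. $\square$

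## 5. Proofs of the main results

*Proof of Theorem 1.2.* If $\alpha<0$, then $K=\emptyset$ by (2.4), and $\sigma_*=0$ by Appendix A. Otherwise, combine Proposition 3.1 with Proposition 4.2, applied along a sequence $\sigma\downarrow\sigma_*$. $\square$

*Proof of Theorem 1.1.* The hypotheses imply that the sequence is aligned, whatever the orientations. Appendix A gives $\alpha=d(1-D)$ and $\sigma_*=\max\{\alpha,0\}$. Apply Theorem 1.2 and (2.4). $\square$

*Proof of Theorem 1.3.* For $w_k\le r\le1$,
$$r^{\alpha-d}\prod_i\min\{a_{k,i},r\}\le r^{\alpha-1}w_k\le w_k^{\min\{1,\alpha\}} .$$
By (B.1), this implies $\underline\gamma\ge\min\{1,\alpha\}$. The rest follows from (2.4) and Propositions 3.2 and 4.3. $\square$

*Proof of Corollary 1.4.* Here $s_k\sim D\log k$, $w_k\asymp k^{-\lambda_d}$ and $\Phi_k(t)\asymp k^{-f(t)}$. It follows that
$$\sigma_*=\frac{1-D}{\lambda_d}\ \text{ in case (1)},\qquad\alpha=d-\frac D{\lambda_d},\quad\underline\gamma=\overline\gamma=\frac{1-f(D/\lambda_d)}{\lambda_d}\ \text{ in case (2)}.$$
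It remains to compute the Hausdorff dimension in case (1).

Suppose that $f(t)>1-D$. Apply Lemma 2.1(2) with $A=A_k$ and $U=[N,k]$. Each translate of $\mathcal E_k$ is covered by $O(\prod_i\max\{1,a_{k,i}/r\})$ balls of radius $r$. Choose the best $r$ according to (B.1). Then $K_N$ has a cover whose expected sum of $t$-th powers of diameters is at most
$$k^{1-(1-\varepsilon)D-f(t)+o(1)}.$$
For small $\varepsilon$ this tends to $0$, so $\dim_{\mathcal H}K\le t$.

Suppose instead that $t>0$ and $f(t)<1-D$. Let $z$ be a shortest lift of $x-y$, and let $k$ be the last index of $S$ with $z\in2(b+1)\mathcal E_k$ (take $k=0$ if there is none). By alignment, $z\in C\mathcal E_j$ for all $j\le k$. Lemma 2.3 and (2.7) give
$$\mathbb EM_S(x)M_S(y)\lesssim e^{u_1^++\dots+u_k^+}\lesssim1+\sum_jv_je^{(1+\varepsilon)s_j}\mathbf 1_{C\mathcal E_j}(z).$$
By (B.2), the expected $t$-energy is bounded by a constant times
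$$1+\sum_jj^{-2+(1+\varepsilon)D+f(t)+o(1)},$$
which is finite for small $\varepsilon$. Proposition 2.2(2) gives $\dim_{\mathcal H}K\ge t$.

Finally, $f(t)<\lambda_dt$ for all $t>0$ unless all the $\lambda_i$ are equal. This gives the Salem criterion. $\square$

## Appendix

### A. Comparison of the exponents

By (1.1), $d-\alpha=\limsup_k s_k/\log(1/w_k)$. We first show that
$$\sigma_*\le\max\{\alpha,0\}.$$
For $\sigma>d$ the series defining $\sigma_*$ diverges, because $v_k\gtrsim w_k^d$. Let $\max\{\alpha,0\}<\sigma'<\sigma\le d$. Infinitely many $k$ satisfy $e^{s_k}\ge w_k^{\sigma'-d}$. For such $k$, every $j\le k$ with $s_j\ge s_k-1$ satisfies
$$v_je^{s_j}\gtrsim w_j^dw_k^{\sigma'-d}\gtrsim w_j^{\sigma'}.$$
These indices $j$ tend to infinity with $k$, and their total volume is at least $1$. So the series diverges at $\sigma$.

Now assume the hypotheses of Theorem 1.1, so that $v_k\asymp w_k^d$. For $\sigma<\alpha$ we have $v_ke^{s_k}\le w_k^\sigma$ for all large $k$. Hence $\sigma_*=\max\{\alpha,0\}$.

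Moreover, $\alpha=d(1-D')$ with $D'=\limsup_k s_k/\log(1/v_k)$. The inequality $kv_k\le s_k$ gives $D'\le D$. For the converse, let $\delta>0$, and let $j\le k$ be the last index with $v_j\ge j^{-1-\delta}$. Then $j\to\infty$ as $k\to\infty$, because $\sum v_k=\infty$. Also $s_k\le s_j+O(1)$ and $\log(1/v_j)\le(1+\delta)\log k$. Thus $D\le(1+\delta)D'$, and so $D'=D$.

### B. The singular value function

The function $r\mapsto r^t\prod_i\max\{1,a_{k,i}/r\}$ is minimal at $r=a_{k,m+1}$ when $m\le t\le m+1$. Therefore
$$\Phi_k(t)=\min_{w_k\le r\le1}r^t\prod_i\max\Big\{1,\frac{a_{k,i}}r\Big\},\qquad\frac{v_k}{\Phi_k(t)}\asymp\max_{w_k\le r\le1}r^{-t}\prod_i\min\{a_{k,i},r\}.\tag{B.1}$$
For fixed $C$, a ball of radius $r$ meets $C\mathcal E_k$ in a set of volume $O(\prod_i\min\{a_{k,i},r\})$. Summing over dyadic $r$ gives
$$\sup_y\int_{C\mathcal E_k}|x-y|^{-t}dx\lesssim\log(1/w_k)\,\frac{v_k}{\Phi_k(t)}\qquad(0\le t<d).\tag{B.2}$$
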